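# Marginal dimensions of the Potts model with invisible states beyond the mean-field approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In mean-field theory, the Potts model with $q$ visible and $r$ invisible states has two marginal dimensions $r_{c1}<r_{c2}$ when $1\le q<2$. Between them, a first-order transition occurs inside the ordered phase. We prove that this mechanism survives fluctuations. On $\mathbb Z^d$, for every $d\ge2$ and every real $1\le q\le2$, the model with a large but finite interaction range has a first-order transition whenever $r>r_{c1}$ and $r\ne r_{c2}$. For $r<r_{c2}$ this transition separates two ordered phases. For $r>r_{c2}$ it coincides exactly with the onset of order. We give exact expressions for both marginal values and the limit of the latent heat. On the square lattice with nearest-neighbour interactions, in contrast, no first-order transition can occur inside the ordered phase. For $q=1$ the marginal dimension there is $17+12\sqrt2$.

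## 1. Introduction

A marginal dimension is the number of spin states, or of order-parameter components, at which a phase transition changes its order. Such numbers are usually first estimated in mean-field theory, but fluctuations can change even the qualitative picture. The three-state Potts transition, for example, is of first order in mean-field theory and continuous on the square lattice.

The Potts model with invisible states [1] controls the order of its transition through $r$ extra states which carry entropy but do not interact. Krasnytska, Sarkanych, Berche, Holovatch and Kenna [2] solved its mean-field equations numerically and found two marginal dimensions for $1\le q<2$. Above $r_{c1}$ the order parameter jumps at a temperature below the ordering temperature, and above $r_{c2}$ the two temperatures merge. Kim, Lee and Kahng [3] identified these values as a critical point and a critical end point, with $r_{c1}=e^2$ at $q=1$. The value $4e/3$ at $q=2$ is also the large-degree limit of the Bethe-lattice result [4]. The same mechanism appears on annealed scale-free networks (see the review [5]).

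Much less is known in finite dimensions. Van Enter, Iacobelli and Taati [6] proved a single first-order transition for large $q+r$, far from the window $r_{c1}<r<r_{c2}$. Mean-field first-order transitions of ordinary Potts models with integer $q\ge3$ are known to persist in high dimensions or at long range, by reflection positivity [7] or by Pirogov–Sinai theory for Kac potentials [8, 9]. Reflection positivity fails for non-integer $q$ [10]. To our knowledge, the mechanism of [2] has not been established on any finite-dimensional lattice.

In this paper we establish it on $\mathbb Z^d$, $d\ge2$, for interactions of large finite range, and we rule it out on the nearest-neighbour square lattice. Our contours are modelled on those of [8, 9]. As in Zahradník's approach [11], the key estimate bounds the partition function of a region bordered by one phase in terms of the true free energy. We obtain this bound from Shearer-type inequalities [12], without a cluster expansion. The two-colour representation we use goes back to [13], and the comparison with a pair interaction is related to [14].

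Section 2 treats the mean-field free energy, and Section 3 gives the free-energy bounds at finite range. The main theorem is stated and proved in Section 4. Section 5 contains the conclusions.

## 2. Free energy in the mean-field approximation

On a graph with $N$ sites and coordination number $z$, the Hamiltonian is
$$\mathcal H=-\sum_{\langle i,j\rangle}\sum_{\alpha=1}^q\delta_{S_i,\alpha}\delta_{S_j,\alpha},\qquad S_i\in\{1,\dots,q+r\}.$$
Put $v=e^\beta-1$, $\lambda=zv$ and $s=q-1$. The Fortuin–Kasteleyn expansion (compare [6, 15]) gives a measure on pairs $(\psi,\omega)$. Here $\psi$ is the set of visible sites and $\omega$ is a set of open edges between them. The weight is
$$r^{N-|\psi|}v^{|\omega|}q^{k}=r^N(q/r)^{|\psi|}(v/q)^{|\omega|}q^{\mathrm{cyc}(\omega)},\tag{1}$$
where $k$ counts the clusters of $(\psi,\omega)$ and $\mathrm{cyc}(\omega)=|\omega|-|\psi|+k$ counts independent cycles. This defines the model for real $q\ge1$ and $r>0$.

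The function $\mathrm{cyc}$ is increasing and supermodular. Hence (1) satisfies the FKG lattice condition, also when $r$ depends on the site. The arguments of [16, Ch. 4] then give the following standard facts on $\mathbb Z^d$.

- There are translation-invariant, mixing limits $\phi^0_\lambda\le\phi^1_\lambda$ with invisible and wired boundary conditions. Every limit of torus measures lies between them.
- We have $\phi^1_\lambda\le\phi^0_{\lambda'}$ for $\lambda<\lambda'$. The measure $\phi^0$ is left-continuous in $\lambda$ and $\phi^1$ is right-continuous.
- The mean numbers $\varepsilon^0,\varepsilon^1$ of open edges per site are the one-sided derivatives of the pressure with respect to $\ln v$. They agree if and only if $\phi^0=\phi^1$, and this holds for all but countably many $\lambda$.

A first-order transition is a point where $\varepsilon^0<\varepsilon^1$. Its latent heat is $(\varepsilon^1-\varepsilon^0)(1+v)/v$.

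For $a=0,1$, let $\rho^a$ be the density of visible sites under $\phi^a$, and let $\theta^a$ be the probability that the cluster $C_0$ of the origin is infinite. For integer $q\ge2$, $\theta^1$ is the order parameter $m_1$ of [2]. Order sets in at $\lambda_c=\inf\{\lambda:\theta^1>0\}$.

For a finite connected subgraph $C\ni0$ with $|C|$ sites and $\|C\|$ edges, (1) gives
$$\phi^a(C_0=C)=q\,v^{\|C\|}r^{-|C|}\,\phi^a(\text{all sites of }C\text{ are invisible}).\tag{2}$$
The event on the right is decreasing. Summing over $C$ and adding the probability that $0$ is invisible, we get
$$\theta^1-\theta^0\ge\rho^1-\rho^0 .\tag{3}$$

From now on $1\le q\le2$. Let $\mu$ be the density of the favoured state and $\nu$ that of each other visible state. Write $u=(\mu,\nu)$, $|u|^2=\mu^2+s\nu^2$, $\rho=\mu+s\nu$ and $m=\mu-\nu$. The mean-field free energy is the minimum $\Phi_{\min}$ of
$$\Phi(u)=\mu\ln\mu+s\nu\ln\nu+(1-\rho)\ln\frac{1-\rho}{r}-\frac\lambda2|u|^2$$
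over $\mathcal U=\{0\le\nu\le\mu,\ \rho\le1\}$. Its stationarity conditions are those of [2], with $\lambda$ in place of $\beta z$. For $q=1$, all terms containing $\nu$ are dropped.

Put $x=\lambda\mu$ and $y=\lambda\nu$. Define $y(x)=x$ for $x\le1$. For $x>1$, let $y(x)<1$ be the solution of $ye^{-y}=xe^{-x}$. Set $\lambda_p=q+r/e$ and $u_0=(1/\lambda_p,1/\lambda_p)$, and define
$$r_{c1}=\inf_{x>1}\mathcal R(x),\qquad \mathcal R(x)=\frac{e^x}{x-1}-\frac{s\,e^{y(x)}}{1-y(x)},\tag{4}$$
$$r_{c2}=\sup\{r:\ u_0\text{ minimises }\Phi\text{ at }\lambda=\lambda_p\}.\tag{5}$$
The following picture is the one found in [2, 3]. We need a proof of it that is valid for all $q\in[1,2]$.

**Proposition 1.**

(i) For $r\le r_{c1}$ the minimiser is always unique. For $r>r_{c1}$ it is unique except at one value $\tilde\lambda$, where there are exactly two minimisers $u_\pm$, with $\rho_-<\rho_+$ and $|u_-|<|u_+|$.

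(ii) For $q<2$ we have $r_{c1}<r_{c2}<\infty$, and for $q=2$ both equal $4e/3$. If $r_{c1}<r<r_{c2}$, then $\lambda_p<\tilde\lambda$ and $x_->1$. If $r>r_{c2}$, then $\tilde\lambda<\lambda_p$ and $x_-<1$.

(iii) Every minimiser with $x<1$, and both $u_\pm$ when $r\ne r_{c2}$, have $y<1$ and a positive definite Hessian.

*Proof.* The entropy terms have infinite slope at $\mu=0$, $\nu=0$ and $\rho=1$. The derivative in $m$ at fixed $\rho$ vanishes at $m=0$. A minimiser is therefore stationary:
$$xe^{-x}=ye^{-y}=\lambda(1-\rho)/r.$$
If $x=y$, the second derivative in $m$ forces $x\le1$. Thus $y=y(x)$ and
$$\lambda=\Lambda(x):=x+sy(x)+rxe^{-x}.$$

For $x>1$ the logarithmic mean of $x$ and $y$ is $1$, so $xy<1<(x+y)/2$. It follows that $y'=-y(x-1)/[x(1-y)]$ lies in $(-1,0)$. Hence $x+sy$ and $x^2+sy^2$ increase strictly with $x$. We have $\Lambda'>0$ for $x<1$, while for $x>1$
$$\Lambda'=(x-1)e^{-x}(\mathcal R-r),\qquad \mathcal R'=\frac{(x-1)e^x}{x^2}\,[s\kappa(y)-\kappa(x)],\qquad \kappa(x)=\frac{x^2(2-x)}{|1-x|^3}.$$

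For $1<x<2$, use the variable $\xi=x-\ln x=y-\ln y$ and the function $g(x)=(x-1)^2(2-x)/(4-x)$. Then
$$\frac{d\ln\kappa(x)}{d\xi}=-\frac1{g(x)},\qquad \frac{dg(x)}{d\xi}=\frac23-\frac23(x-1)^2\,\frac{16-3x}{(4-x)^2},$$
and the same formulas hold for $y$. The last fraction is increasing on $(0,2)$, and $x-1>1-y$. So $g(x)<g(y)$, and $\kappa(x)/\kappa(y)$ decreases strictly from $1$ to $0$.

For $q<2$, therefore, $\mathcal R$ falls from $+\infty$ to a single minimum and then rises to $+\infty$. For $q=2$ it rises from $\mathcal R(1^+)=4e/3$, a value which follows from $1-y=(x-1)-\frac23(x-1)^2+\cdots$.

Thus $\Lambda$ is strictly increasing when $r\le r_{c1}$. Otherwise it decreases on a single interval $(x_1,x_2)$ with $x_1\ge1$, which gives three branches with values $\Phi_1,\Phi_2,\Phi_3$. Along each branch $d\Phi/d\lambda=-|u|^2/2$, and at equal $\lambda$ we have $|u_1|<|u_2|<|u_3|$. The middle branch meets the others at $\Lambda(x_1)$ and $\Lambda(x_2)$, so it lies above both in between. Hence $\Phi_3-\Phi_1$ decreases strictly from a positive to a negative value. This proves (i).

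With $w=\lambda(1-\rho)$, the Hessian of $\lambda\Phi$ in $(x,y)$ has determinant $s(1-y)\Lambda'/(yw)$, and its $yy$ entry is positive. For $q=1$ the second derivative is $\Lambda'/w$. Thus (iii) follows from (ii).

For (ii), put $a=x+sy-q$ and $G(x)=x\ln x-(x^2-1)/2$. At $\lambda=\lambda_p$,
$$\lambda_p[\Phi(u)-\Phi(u_0)]=G(x)+sG(y)+(r/e-a)\ln(1-ea/r)+a .$$
For $a\ne0$ the sum of the last two terms decreases strictly to $0$ as $r$ grows. The allowed set of $(x,y)$ grows with $r$, and $G<0$ on $(1,\infty)$. Any stationary point with $x\neq1$ has $a\ne0$. Hence $r_{c2}<\infty$, and $u_0$ is the unique minimiser for $r<r_{c2}$ and is not a minimiser for $r>r_{c2}$. Since $u_0$ lies on the first branch, the inequalities in (ii) follow.

If $q<2$ and $r$ is slightly above $r_{c1}$, the equation $\Lambda(x)=\lambda_p$ still has only the solution $x=1$. So $r_{c2}>r_{c1}$. If $q=2$ and $r>4e/3$, then $x_1=1$, so $u_0$ is not a minimiser. ∎

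The proof gives the line $r_{c1}(q)$ in closed parametric form:
$$q=1+\kappa(x)/\kappa(y(x)),\qquad r_{c1}=\mathcal R(x),\qquad 1<x\le2.$$
At $q=1$ we have $r_{c1}=e^2$. The symmetry $\mu\leftrightarrow1-\mu$ gives $\tilde\lambda=2\ln r$ there, so $r_{c2}\approx9.55$ is the larger root of $2\ln r=1+r/e$.

## 3. Free energy at finite interaction range

Let $i,j\in\mathbb Z^d$ be neighbours when $0<\|i-j\|_\infty\le R$, so that $z=(2R+1)^d-1$. We work on a torus of $N=L^d$ sites, with partition function $Z$ and $f=N^{-1}\ln Z$.

Divide the torus into cubic *cells* of side $\ell=\lfloor\sqrt R\rfloor$. Group the cells into *blocks* of side $b=\ell\lceil R/\ell\rceil$ and volume $\Omega=b^d$. Distances between blocks are sup-distances in units of $b$, and blocks at distance one are adjacent. The letter $V$ denotes a union of blocks. Its boundary $\partial V$ is the union of the blocks, on either side, that are adjacent to a block on the other side.

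Constants $C,c>0$ do not depend on $R$, $L$ or $V$. The symbol $o(1)$ refers to $R\to\infty$. It is uniform in $V$, in all sufficiently large $L\in b\mathbb N$, and in $\lambda,r$ from compact subsets of $(0,\infty)$.

### 3.1. Coarse graining

Colour each cluster independently, red with probability $1/q$ and white otherwise. Red clusters then have weight $1$ and white clusters have weight $s$. Let $\sigma$ record the invisible, red and white sets $I,X,W$. Summing over the edges in $V$ gives the weight
$$w_V(\sigma)=e^{H_V(\sigma)+c(W)},\qquad H_V=|I|\ln r+|W|\ln s+\beta\,\|X\|+\beta_s\|W\|.$$
Here $\|\cdot\|$ counts induced edges and $\beta_s=\ln(1+v/s)$. The correction is $c(W)=\ln\mathbb E\,s^{\mathrm{cyc}}\le0$, where the expectation is over independent percolation on $W$ with parameter $p_s=1-e^{-\beta_s}$.

**Lemma 2.** If $F$ is a set of edges of a graph $\mathcal G$, then
$$0\le c(\mathcal G\setminus F)-c(\mathcal G)\le\beta_s\sum_{ij\in F}\mathbb P_{p_s}(i\leftrightarrow j\text{ in }\mathcal G\setminus ij).$$
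Suppose $\mathcal G$ has degrees at most $z$, and $\beta_s\deg\le\zeta<1$ at all sites within $n-1$ steps of $i$. Then the terms containing $i$ contribute at most $C(\zeta^n+n/z)$.

*Proof.* Adding an edge multiplies $\mathbb E\,s^{\mathrm{cyc}}$ by $1-p_s(1-s)P$, which lies in $[e^{-\beta_sP},1]$. Here $P$ is the probability that the ends of the edge are already connected, under the measure tilted by $s^{\mathrm{cyc}}$. Since $s\le1$, this measure is dominated by independent percolation. For the second claim, counting paths gives $\sum_j\mathbb P_{p_s}(i\leftrightarrow j)\le z\zeta^n+n$, where $j$ runs over the neighbours of $i$. ∎

The *profile* of $\sigma$ is $u_i=(\mu_i,\nu_i)$, where $\mu_i$ and $s\nu_i$ are the red and white fractions in the cell of $i$. Only a fraction $O(\ell/R)$ of edges join two cells that are not completely adjacent. So, up to $o(1)$ per site, the pair terms of $H_V$ can be replaced by $v(\mu_i\mu_j+s\nu_i\nu_j)$. Define
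$$\hat w_V=w_V\exp\Big(\frac v2\sum_{i\in V,\ j\notin V,\ i\sim j}|u_i|^2\Big).$$
For a partition of the torus into at most three sets $V_a$, the torus weight $w$ satisfies
$$\ln w=\sum_a\ln\hat w_{V_a}-\frac v2\sum_{ij\text{ cut}}|u_i-u_j|^2-\Big[\sum_ac(W\cap V_a)-c(W)\Big]+o(1)\sum_a|\partial V_a|.\tag{6}$$
The bracket is non-negative by Lemma 2.

There are $e^{o(|V|)}$ profiles on $V$. For each of them, Stirling's formula gives
$$\sum_{\sigma\text{ with profile }u}\hat w_V(\sigma)\le\exp\Big(-\sum_{i\in V}\Phi(u_i)-\frac v2\sum_{ij\subset V}|u_i-u_j|^2+o(|V|)\Big).\tag{7}$$

Call $\sigma$ *admissible* on $V$ if $u_i\in\mathcal U$ for all $i\in V$.

**Lemma 3.** Given any $(\psi,\omega)$, the colouring is admissible on $V$ with probability $e^{-o(|V|)}$.

*Proof.* In one cell, $T=\mu_i-\nu_i$ is a linear combination of independent, identically distributed, centred and bounded variables, one for each cluster. So $\mathbb ET^4\le C(\mathbb ET^2)^2$, which implies $\mathbb P(T\ge0)\ge c$. These events are increasing in the set of red clusters. By Harris's inequality they all occur with probability at least $c^{|V|/\ell^d}$. ∎

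**Lemma 4.** We have $f=-\Phi_{\min}+o(1)$. For a cube $V$ of $M^d$ blocks with invisible boundary condition, $|V|^{-1}\ln Z_V=-\Phi_{\min}+O(1/M)+o(1)$.

*Proof.* The upper bounds follow from Lemma 3 and (7). Minimisers have $\lambda\nu\le1$, so there are points $u$ with $\lambda\nu<1$ and $\Phi(u)$ arbitrarily close to $\Phi_{\min}$. Sum over the colourings whose profile is within $O(\ell^{-d})$ of such a $u$. Lemma 2, with $F$ the set of all edges and $n$ large, gives $c(W)=o(|V|)$. Stirling's formula then gives the lower bounds. ∎

### 3.2. Regions bordered by one phase

Let $\lambda=\lambda_R\to\lambda_0$ along any sequence, in one of two situations:

- **(A)** $r>r_{c1}$, $r\ne r_{c2}$ and $\lambda_0=\tilde\lambda$. The minimisers are $u_\pm$.
- **(B)** $r\le r_{c2}$ and $\lambda_0<\lambda_p$. The unique minimiser has $x<1$ and is denoted by $u_-$.

Fix one minimiser $u_*$ and an integer $n$. Let $\mathcal L_V$ be the union of the blocks of $V$ within distance $n+1$ of $V^c$. Define
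$$\Delta_V=\sum_{i\in\mathcal L_V}|u_i-u_*|^2,\qquad Y_V(A)=\sum_\sigma\hat w_V(\sigma)\,e^{-A\Delta_V(\sigma)}.$$
We shall bound $Y_V$ in terms of the exact value $f$, with an error of surface order only. An error $o(|V|)$ would not suffice for a Peierls argument.

We use the following form of Shearer's inequality [12]. Let $F$ be a supermodular set function with $F(\emptyset)=0$, and let each element lie in exactly $h$ of the sets $A_t$. Then
$$\sum_tF(A_t)\le h\,F(\text{whole set}).\tag{8}$$
If $F$ is also increasing, "at most $h$" suffices. To see this, write each $F(A_t)$ as a sum of increments in a fixed order, and bound each increment by the corresponding one for the whole set.

**Lemma 5.** There is a sequence $r'=r'_R\to r$ such that, for fixed $n$ and $A$,
$$\ln Y'_V(A)\ge|V|f'-o(1)|\partial V|.$$
Primes denote quantities evaluated at $r'$.

*Proof.* Call a cluster *big* if it has at least $K=\ell^{d/2}$ sites. In this proof big clusters are always coloured red, and the others are coloured as before.

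*Step 1.* We choose $r'$ so that, on the torus,
$$\mathbb E|u_i-u_*|^2=o(1),\qquad \mathbb E\,\#\{\text{big clusters meeting a given block}\}=o(\Omega).\tag{9}$$
The second bound is needed only for $q>1$.

Fix $\epsilon>0$. The parameter $r$ enters $\Phi$ only through $-(1-\rho)\ln r$. So a small increase of $r$ (for $u_-$) or a small decrease (for $u_+$) leaves only minimisers within $\epsilon$ of $u_*$. Fix such an $r'$ with $|r'-r|\le\epsilon$.

Let $Q$ be the torus or a cube of $M^d$ blocks. A colouring has probability at most $q^{|Q|/K}w'_Q/Z'_Q$. By (7) and Lemma 4, with probability tending to one, the average of $\Phi'(u_i)$ over $Q$ is at most $\Phi'_{\min}+C/M+o(1)$. The term $C/M$ is absent on the torus.

Moreover, $\mu_i-\nu_i$ equals the fraction of the cell covered by big clusters, up to an error of mean square $O(K/\ell^d)$. The empirical distribution of the $u_i$ is thus asymptotically supported in $\mathcal U$. By compactness it concentrates near the minimisers as $R\to\infty$ and then $M\to\infty$.

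On the torus this gives $\mathbb E|u_i-u_*|^2\le\epsilon^2+o(1)$ and
$$\mathbb P(C_0\text{ is big})\le m_*+C\epsilon+o(1).$$
The torus measure dominates the measure in the cube. So for $M=M(\epsilon)$ large, translation invariance gives
$$\mathbb P(C_0\text{ has at least }K\text{ sites within distance }Mb\text{ of }0)\ge m_*-C\epsilon-o(1).$$
At most $(3M)^d\Omega/K$ clusters have this local property at some site of a given block. Every other big cluster meeting the block contains a site of the block where the property fails. The expected number of such sites is at most $(C\epsilon+o(1))\Omega$. Letting $\epsilon\to0$ slowly with $R$ proves (9).

*Step 2.* Given $\sigma$, let $\pi_\sigma$ open red–red and white–white edges independently, with probabilities $1-e^{-\beta}$ and $p_s$. On configurations with no big white cluster, the joint law of $(\sigma,\omega)$ is
$$e^{H'(\sigma)}\,\pi_\sigma(\omega)\,s^{\mathrm{cyc}_W}\,q^{k_{\rm big}}/Z',$$
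where $\mathrm{cyc}_W$ counts white cycles and $k_{\rm big}$ counts big clusters. Let $S$ be the entropy of $\sigma$. Let $\mathcal K$ be the mean relative entropy of $\omega$ given $\sigma$, with respect to $\pi_\sigma$. Then
$$Nf'=S+\mathbb EH'-\mathcal K+\mathbb E\,\mathrm{cyc}_W\ln s+\mathbb Ek_{\rm big}\ln q.\tag{10}$$

Restrict this law to the sites and edges inside $V$, and mark the corresponding quantities by a subscript $V$. Let $k_V$ count the big clusters contained in $V\setminus\mathcal L_V$. Their colours affect neither $\Delta_V$ nor $\hat w_V/w_V$. In $Y'_V$ we may therefore colour them red and give each a factor $1+s=q$. The Gibbs variational inequality yields
$$\ln Y'_V\ge S_V+\mathbb EH'_V-\mathcal K_V+\mathbb E\,\mathrm{cyc}_{W,V}\ln s+\mathbb Ek_V\ln q+\mathbb E\ln\frac{\hat w_V}{w_V}-A\,\mathbb E\Delta_V .$$

Put $\alpha=|V|/N$ and apply (8) to the $N$ translates of $V$. Every site lies in $|V|$ of them, and every edge lies in at most $|V|$. This gives
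$$S_V\ge\alpha S,\qquad\mathcal K_V\le\alpha\mathcal K,\qquad \mathbb E\,\mathrm{cyc}_{W,V}\le\alpha\,\mathbb E\,\mathrm{cyc}_W .$$
For the middle inequality, first condition on all of $\sigma$, which can only increase $\mathcal K_V$. Then use that relative entropy with respect to a product measure is increasing and supermodular. The last inequality has the direction we need because $\ln s\le0$.

Next, share one unit of mass equally among the sites of each big cluster. The expected mass in $V$ is $\alpha\,\mathbb Ek_{\rm big}$. A cluster that meets $V$ and is not counted in $k_V$ must meet $\mathcal L_V$. So (9) gives $\mathbb Ek_V\ge\alpha\,\mathbb Ek_{\rm big}-o(1)|\partial V|$.

Finally, $\alpha\,\mathbb EH'-\mathbb EH'_V$ is half the mean pair term of the edges leaving $V$. By (9), it equals $\mathbb E\ln(\hat w_V/w_V)+o(1)|\partial V|$, and also $\mathbb E\Delta_V=o(1)|\partial V|$. Comparison with (10) proves the lemma. ∎

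**Lemma 6.** There are $C_0$ and $\zeta<1$, independent of $n$ and of the sequence $\lambda_R$, such that
$$\ln Y_V(C_0n^d)\le|V|f+(C_0\zeta^n+o(1))|\partial V|.$$

*Proof.* Let $Z[V]$ be the torus partition function with parameter $r$ on $V$ and $r'$ elsewhere. By the FKG inequality, the visibility indicators are positively correlated for any site-dependent $r$. Hence $V\mapsto\ln Z[V]-\ln Z'$ is supermodular on arbitrary sets of sites, whatever the sign of $r-r'$. Applying (8) to the translates of $V$ gives
$$\ln Z[V]\le|V|f+|V^c|f'.\tag{11}$$

We now bound $Z[V]$ from below using (6). The gradient term in (6) is at most $C(\Delta_V+\Delta_{V^c})$.

To bound the bracket, call a block *heavy* if $\sum_{i}|u_i-u_*|^2>\delta_0\Omega$ on it. Since $\lambda_0\nu_*<1$, we can fix $\delta_0$ and $\zeta<1$ with the following property. A site whose block and adjacent blocks are not heavy has $\beta_s\deg_W\le\zeta$.

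By Lemma 2, a site of $\partial V$ with no heavy block within distance $n$ contributes at most $C\zeta^n+o(1)$ to the bracket. There are at most $Cn^d(\Delta_V+\Delta_{V^c})$ other sites in $\partial V$, and each contributes at most $C$. So for $C_0$ large,
$$Z[V]\ge Y_V(C_0n^d)\;Y'_{V^c}(C_0n^d)\;e^{-(C_0\zeta^n+o(1))|\partial V|}.$$
Combine this with (11) and with Lemma 5 for $V^c$. ∎

## 4. Phase transition and marginal dimensions

**Theorem 7.** Let $d\ge2$, $1\le q\le2$ and $r>0$, and let $r_{c1},r_{c2}$ be given by (4) and (5).

(a) If $r\le r_{c2}$, then $\lambda_c\to q+r/e$ as $R\to\infty$.

(b) If $r>r_{c1}$ and $r\ne r_{c2}$, then for all large $R$ there is a first-order transition at a point $\tilde\lambda_R$, and $\tilde\lambda_R\to\tilde\lambda$. At this point $\rho^0\to\rho_-$ and $\rho^1\to\rho_+$. The latent heat divided by $z$ tends to $(|u_+|^2-|u_-|^2)/2$. The order parameter jumps by
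$$\theta^1-\theta^0\ge\rho_+-\rho_--o(1).$$

(c) Let $R$ be large. If $r_{c1}<r<r_{c2}$, then $\lambda_c<\tilde\lambda_R$, and $0<\theta^0<\theta^1$ at $\tilde\lambda_R$. If $r>r_{c2}$, then $\lambda_c=\tilde\lambda_R$.

(d) If $r\le r_{c1}$, all jumps of $\varepsilon$ and $\rho$ tend to zero as $R\to\infty$, uniformly on compact sets of $\lambda$. In case (b), the same holds for all jumps other than the one at $\tilde\lambda_R$.

### 4.1. Contours

We continue in situation (A) or (B). Let $\rho_i=\mu_i+s\nu_i$, which depends only on $\psi$. In (A), set $\chi(B)=+$ if the visible density of the block $B$ exceeds $(\rho_-+\rho_+)/2$, and $\chi(B)=-$ otherwise. In (B), set $\chi\equiv-$.

Let $B^*$ consist of $B$ and its adjacent blocks, and fix $\delta>0$. Call $B$ *irregular* if $\chi$ is not constant on $B^*$, or if
$$\sum_{i\in B}(\rho_i-\rho_{\chi(B)})^2>\delta\Omega.$$
For a set $\gamma$ of $\#\gamma$ blocks, let $\gamma_j$ be the union of the blocks within distance $j$ of $\gamma$.

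**Lemma 8.** There are $D$ and $c>0$, depending on $\delta$, such that the following holds for large $R$. Let $\tau$ assign signs to the blocks, so that adjacent blocks differ only if both lie in $\gamma$. Then
$$\mathbb P(\text{all blocks of }\gamma\text{ are irregular, and }\chi=\tau\text{ on }\gamma_D)\le e^{-c\Omega\,\#\gamma}.$$

*Proof.* With $\Phi$ taken at $\lambda_0$, define
$$\mathcal E(V)=\sum_{i\in V}(\Phi(u_i)-\Phi_{\min})+\frac v2\sum_{ij\subset V}|u_i-u_j|^2 .$$
We first show that admissible profiles satisfy
$$\sum_{i\in B^*}|u_i-u_{\chi(B)}|^2\le C\,\mathcal E(B^*).\tag{12}$$

By Proposition 1(iii), $\Phi-\Phi_{\min}$ is at least $c$ times the squared distance to the nearest minimiser. This settles (B).

In (A), split $B^*$ into sets $P_\pm$ according to the nearest minimiser. Tile $B^*$ by boxes with sides between $R/4$ and $R/2$. Sites in equal or adjacent boxes are neighbours, so at least $cz\min|P_\pm|$ edges join $P_+$ to $P_-$. Each such edge accounts for at least $c/z$ of $\mathcal E(B^*)$. Thus (12) holds with the majority sign in place of $\chi(B)$. If that sign is not $\chi(B)$, the corresponding sum is at least $c\Omega$. Then $\mathcal E(B^*)\ge c\Omega$, and (12) is trivial.

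By (12), an irregular block has $\mathcal E(B^*)\ge c\Omega$, with $c$ depending on $\delta$.

Set $D=1+n^{d+1}(n+3)$, with $n$ to be chosen. By Lemma 3, at a cost $e^{o(\Omega\#\gamma)}$, we may sum only over colourings that are admissible on $\gamma_D$. On the event in question, $\mathcal E_j=\mathcal E(\gamma_j)$ satisfies
$$\mathcal E_1\ge c_\delta\,\Omega\,\#\gamma,\qquad\mathcal E_D\le CD^d\,\Omega\,\#\gamma.\tag{13}$$

For a given $j$, let $V_\pm$ be the union of the blocks outside $\gamma_j$ with $\tau=\pm$. Measure $\Delta_{V_\pm}$ from $u_\pm$. The layers $\mathcal L_{V_\pm}$ lie in $\gamma_{j+n+1}\setminus\gamma_j$. So for $j+n+2\le D$, (12) gives
$$C_0n^d(\Delta_{V_-}+\Delta_{V_+})\le C_1n^d(\mathcal E_{j+n+2}-\mathcal E_{j-1}).$$

We choose where to cut by a minimal-section argument, in the spirit of [17]. For some $j=2+a(n+3)$ with $0\le a<n^{d+1}$, the right-hand side is at most $\mathcal E_{j-1}/2$. Otherwise
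$$\mathcal E_D\ge(1+cn^{-d})^{n^{d+1}}\mathcal E_1\ge e^{c'n}\mathcal E_1,$$
which contradicts (13) for large $n$.

For this $j$, (6) gives
$$w\le e^{o(\Omega\#\gamma)}\;\hat w_{\gamma_j}e^{\mathcal E_j/2}\;\prod_\pm\hat w_{V_\pm}e^{-C_0n^d\Delta_{V_\pm}}.$$
Sum over the colours in $V_\pm$ using Lemma 6. Sum over the colours in $\gamma_j$ using (7), Lemma 4 and the first bound in (13). The volume terms combine to $e^{Nf}=Z$. The probability is therefore at most
$$D\exp\big[-(c_\delta/2-CD^d\zeta^n-o(1))\,\Omega\,\#\gamma\big].$$
Since $D$ is polynomial in $n$, it remains to fix $n$ large. ∎

Link two irregular blocks if their distance is at most $2D+1$, and call the linked components *contours*. For each contour $\gamma$ the set $\gamma_D$ is connected, and distinct contours give disjoint, non-adjacent sets. Call $\gamma$ *small* if $\gamma_D$ has diameter less than $L/4b$, and *large* otherwise.

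A small contour lifts to the infinite block lattice. Its *hull* is $\gamma_D$ with all holes filled. Any two hulls are nested or disjoint, and no large contour meets a hull.

Consider the adjacent pairs of blocks in a small contour $\gamma$ across which $\chi$ changes. Every triangle of mutually adjacent blocks contains an even number of these pairs, and triangles generate all cycles. Since $d\ge2$, the pairs form the boundary of a set $J(\gamma)$ inside the hull. We can therefore write
$$\chi=\chi_\infty\prod_{\gamma\text{ small}}(-1)^{\mathbf 1_{J(\gamma)}},$$
where $\chi_\infty$ changes sign only inside large contours.

Lemma 8 now applies in three cases.

1. To a single small contour, with $\tau=\pm(-1)^{\mathbf 1_{J(\gamma)}}$.
2. To the union of all large contours, with $\tau=\chi_\infty$.
3. If there is no large contour, to any family of contours with maximal hulls, with $\tau=\chi_\infty\prod(-1)^{\mathbf 1_{J(\gamma)}}$ over that family.

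There are at most $2^{\#\gamma}$ choices of $\tau$. There are at most $C^j$ linked sets of $j$ blocks through a given block, where $C$ now depends on $D$. A large contour has at least $cL/b$ blocks.

Summing the bounds, the probability that a large contour exists tends to zero as $L\to\infty$. The probability that a given block lies in a hull is $o(1)$. If there is no large contour, $\chi_\infty$ is constant, and every block outside the hulls is regular with $\chi=\chi_\infty$.

### 4.2. The first-order transition

We prove (b) and (d). By Lemma 4, the pressure converges to $-\Phi_{\min}$ as a convex function of $(\ln\lambda,\ln r)$. The pairs $(\varepsilon^a,1-\rho^a)$ are subgradients of the pressure. Hence, as $R\to\infty$, their limit points lie in the convex hull of
$$\{(\lambda|u|^2/2,\ 1-\rho):\ u\text{ is a minimiser}\}.\tag{14}$$
Where the minimiser is unique, all jumps therefore tend to zero.

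Now consider situation (A). Fix a small $\epsilon>0$ and take $\delta\le\epsilon^2$. The sequence $\lambda_R\to\tilde\lambda$ was arbitrary. So there is $\eta>0$ such that the estimates of Section 4.1 hold for all large $R$ and all $|\lambda-\tilde\lambda|\le\eta$. We may also require that each block lies in a hull with probability at most $\epsilon$.

Take $\lambda$ in this window with $\phi^0=\phi^1$. The torus measures converge to this state. In it, any two blocks have different signs with probability at most $2\epsilon$. The state is mixing, so $p_+=\phi^1(\chi(B)=+)$ satisfies $p_+(1-p_+)\le\epsilon$. A block is regular with probability at least $1-\epsilon$. Hence the visible density lies within $C\epsilon$ of $\rho_-$ or of $\rho_+$.

The density increases with $\lambda$. By (14), for large $R$ it is below $(\rho_-+\rho_+)/2$ at the left end of the window and above it at the right end. It must therefore jump over this midpoint at some $\tilde\lambda_R$.

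Since $\epsilon$ and $\eta$ can be taken arbitrarily small, $\tilde\lambda_R\to\tilde\lambda$, $\rho^0\to\rho_-$ and $\rho^1\to\rho_+$. The remaining jumps of $\rho$ in the window are $O(\epsilon)$. By (14), the same statements hold for $\varepsilon$, with limits $\tilde\lambda|u_\mp|^2/2$. This gives the latent heat, and (3) gives the jump of the order parameter.

### 4.3. The onset of order

Put $p=v/(q+v)$. By (1), given $\psi$, the law of $\omega$ increases with $q$ at fixed $v/q$. It thus lies between independent percolation with parameter $p$ and the Fortuin–Kasteleyn representation of an Ising model whose coupling has hyperbolic tangent $p$.

*Order for $\lambda>\lambda_p$.* Deleting the factor $q^{\mathrm{cyc}}$ from (1) lowers the measure. The result is a lattice gas with independent edges of parameter $p$. If a fraction $\rho$ of the neighbours of a site is visible, that site is visible with conditional probability $F(\rho)+o(1)$, where
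$$F(\rho)=\frac{qe^{\lambda\rho/q}}{qe^{\lambda\rho/q}+r}.$$
With $x=\lambda\rho/q$, the fixed points of $F$ solve $\lambda=qx+rxe^{-x}$. For $\lambda>\lambda_p$ there is no solution with $x\le1$. So $F(\rho)\ge\rho+3\eta$ on $[0,q/\lambda]$ for some $\eta>0$.

Suppose the other cells within range of a given cell have density at least $\rho\le q/\lambda$. Conditionally on everything outside it, that cell then has density at least $\rho+\eta$, except with probability $e^{-c\ell^d}$. Iterating a bounded number of times from $\rho=0$ gives some $\rho^*>q/\lambda$ with the following property. In a cube of $M^d$ blocks, all cells have density at least $\rho^*$ with probability $1-o(1)$. This holds conditionally on $\psi$ at distance greater than $Cb$ from the cube.

We now follow the renormalisation of [18]. In each cell of density at least $\rho^*$, keep exactly $\lceil\rho^*\ell^d\rceil$ visible sites, chosen by a fixed rule. In one cube, or in two cubes sharing a face, these sites span an inhomogeneous random graph. Its rescaled kernel $(\lambda\rho^*/q)2^{-d}\mathbf 1\{\|\cdot\|_\infty\le1\}$ is irreducible, and has operator norm greater than one for large $M$.

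By [19, Theorems 3.1 and 3.12], such a graph has, with probability tending to one, a component of linear size, while all other components have sublinear size. So the largest components of two neighbouring cubes are joined with probability $1-o(1)$, even conditionally on the corresponding events at distant cubes. By [20] these links percolate for large $R$. Thus $\limsup\lambda_c\le\lambda_p$.

*Absence of order when $x_-<1$.* Take $\lambda$ with $\phi^0=\phi^1$, either in situation (B), or in the window of Section 4.2 with $r>r_{c2}$ and $\lambda<\tilde\lambda_R$. Let $\mathcal A$ be the event that there is no large contour and $\chi_\infty\equiv-$. By Sections 4.1 and 4.2, $\mathbb P(\mathcal A)\ge1/2$ for large $L$.

Here $\lambda_0\rho_-/q=x_-<1$. So if $\delta$ and the window are small, then on $\mathcal A$ every site outside the hulls satisfies $p\deg_\psi\le\zeta_1$ for some $\zeta_1<1$.

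Given $\psi$, contract each maximal hull to one vertex. This can only increase connection probabilities. By the Ising comparison and Fisher's bound [21], a connection probability is at most the sum of $p^{\rm length}$ over the self-avoiding paths joining the two points.

Consider the paths from a site in block $B_0$ that visit the hulls of $\gamma^1,\dots,\gamma^h$ in this order. Mark a block $B_l$ in each $\gamma^l$. We use three bounds.

- The steps leaving the hull of $\gamma^l$ have total weight at most $C\Omega(\#\gamma^l)^d$. This also bounds the volume of the hull.
- The steps from any other vertex have total weight at most $\zeta_1$.
- The part of the path leading to hull $l$ has at least $\mathrm{dist}(B_{l-1},B_l)-C\#\gamma^{l-1}-C\#\gamma^l$ steps, with $\#\gamma^0=0$.

These paths therefore contribute at most
$$C\prod_{l=1}^h\Omega\,C^{\#\gamma^l}\zeta_1^{\mathrm{dist}(B_{l-1},B_l)}$$
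to the mean cluster size. Averaging over $\psi$ with case 3 of Section 4.1, we obtain for every site $i$
$$\mathbb E[\,|C_i|;\mathcal A\,]\le C\sum_{h\ge0}\Big(C\Omega\sum_{j\ge1}C^je^{-c\Omega j}\Big)^h.$$
For large $R$ this is finite, uniformly in $L$.

Letting $L\to\infty$, any finite set meets an infinite cluster with probability at most $1/2$. By ergodicity, there is no infinite cluster. Since $\theta^1$ is monotone, it also vanishes at all smaller $\lambda$.

In situation (B) this gives $\liminf\lambda_c\ge\lambda_p$, which completes (a). For $r_{c1}<r<r_{c2}$, part (c) follows from (a), (b) and $\lambda_p<\tilde\lambda$. For $r>r_{c2}$ we have just shown that $\lambda_c\ge\tilde\lambda_R$, and (b) gives $\theta^1(\tilde\lambda_R)>0$. Theorem 7 is proved. ∎

### 4.4. The case of the square lattice

The following complement adapts standard planar arguments [16, Ch. 6].

**Theorem 9.** On the nearest-neighbour square lattice, for all $q\ge1$ and $r>0$, there is no first-order transition at any $\lambda\ne\lambda_c$. For $q=1$ there is one if and only if $r>(1+\sqrt2)^4=17+12\sqrt2$.

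*Proof.* If $\lambda<\lambda_c$, then $\theta^0=\theta^1=0$. All the inequalities summed to obtain (3) must then be equalities. So $C_0$ has the same law in both states, and $\varepsilon^0=\varepsilon^1$.

If $\lambda>\lambda_c$, then $\phi^0$ percolates. Its edge marginal is ergodic and positively associated, has finite energy, and has the symmetries of the lattice. By the Burton–Keane theorem and Zhang's argument, there is no infinite dual cluster. So every finite set is surrounded by an open circuit. Inside the outermost such circuit in a large box, the conditional measure is wired. Hence $\phi^0\ge\phi^1$, and the two states coincide.

For $q=1$, the edges are independent given $\psi$. The set $\psi$ is an Ising configuration with coupling $\beta/4$ and field $\beta-\frac12\ln r$. By the Lee–Yang theorem and Onsager's solution [22], its extreme states differ exactly when $\beta=\frac12\ln r$ and $\beta/4>\frac12\ln(1+\sqrt2)$. ∎

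## 5. Conclusions

The two marginal dimensions found numerically in [2] govern genuine phase transitions of finite-range models in every dimension $d\ge2$. For $r_{c1}<r<r_{c2}$ and large range, order appears first. At a lower temperature two ordered phases coexist, with a latent heat and a jump of the order parameter. For $r>r_{c2}$ the jump and the onset of order occur at exactly the same temperature.

The mechanism is not universal. In two dimensions it is present at large range and absent for nearest-neighbour interactions on the square lattice. At $q=1$, a first-order transition requires $r>17+12\sqrt2\approx33.97$ in the nearest-neighbour model. At large range it occurs for $r$ arbitrarily close to $e^2\approx7.39$.

Some questions remain open. We have not estimated how large $R$ must be, and we have not treated the first-order transition at the single value $r=r_{c2}$ or nearest-neighbour lattices with $d\ge3$. For $r<r_{c2}$ we show that any latent heat at $\lambda_c$, divided by $z$, vanishes as $R\to\infty$. We do not prove that this transition is continuous at finite $R$. Without invisible states, continuity on the nearest-neighbour lattices with $d\ge3$ and $1<q<2$ was obtained only recently [23].

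## References

[1] Tamura R, Tanaka S and Kawashima N 2010 *Prog. Theor. Phys.* **124** 381

[2] Krasnytska M, Sarkanych P, Berche B, Holovatch Yu and Kenna R 2015 arXiv:1512.03635

[3] Kim C H, Lee D-S and Kahng B 2024 arXiv:2401.08109

[4] Ananikian N, Izmailyan N Sh, Johnston D A, Kenna R and Ranasinghe R P K C M 2013 *J. Phys. A* **46** 385002

[5] Krasnytska M *et al* 2023 Potts model with invisible states: a review, arXiv:2301.07523

[6] van Enter A C D, Iacobelli G and Taati S 2011 *Prog. Theor. Phys.* **126** 983; arXiv:1109.0189

[7] Biskup M and Chayes L 2003 *Commun. Math. Phys.* **238** 53; Biskup M, Chayes L and Crawford N 2006 *J. Stat. Phys.* **122** 1139

[8] Gobron T and Merola I 2007 *J. Stat. Phys.* **126** 507

[9] Lebowitz J L, Mazel A and Presutti E 1999 *J. Stat. Phys.* **94** 955

[10] Biskup M 1998 *J. Stat. Phys.* **92** 369

[11] Zahradník M 1984 *Commun. Math. Phys.* **93** 559

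[12] Chung F R K, Graham R L, Frankl P and Shearer J B 1986 *J. Combin. Theory A* **43** 23

[13] Bollobás B, Grimmett G and Janson S 1996 *Probab. Theory Relat. Fields* **104** 283

[14] Bencs F, Borbényi M and Csikvári P 2023 *Commun. Math. Phys.* **399** 203

[15] Graham B T and Grimmett G R 2006 *J. Stat. Phys.* **125** 283

[16] Grimmett G 2006 *The Random-Cluster Model* (Berlin: Springer)

[17] Bodineau T, Ioffe D and Velenik Y 2000 *J. Math. Phys.* **41** 1033

[18] Bollobás B, Janson S and Riordan O 2005 arXiv:math/0508430; see also Penrose M D 1993 *Ann. Appl. Probab.* **3** 253

[19] Bollobás B, Janson S and Riordan O 2007 *Random Struct. Algorithms* **31** 3

[20] Liggett T M, Schonmann R H and Stacey A M 1997 *Ann. Probab.* **25** 71

[21] Fisher M E 1967 *Phys. Rev.* **162** 480

[22] Friedli S and Velenik Y 2017 *Statistical Mechanics of Lattice Systems* (Cambridge: Cambridge University Press)

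[23] Wu W and Yang S 2026 arXiv:2612.37386
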